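\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={470pt,700pt},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{\bfseries Exact One-Loop Torus Dimensions of Two-Magnon Operators\\
in Super Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $1/N^2$ correction to the one-loop dimension of every non-degenerate
single-trace two-magnon operator in the $\mathfrak{su}(2)$ sector of $\mathcal N=4$ super
Yang-Mills theory and its real $\beta$-deformation. The result is exact in the length $L$,
the mode number and $\beta$, and contains no sum over intermediate Bethe states. In the
undeformed theory it is an elementary function plus one cotangent sum of Dedekind type.
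From it we obtain the subsubleading term of the deformed BMN expansion for all positive
mode numbers, and every term of the undeformed expansion. For degenerate operators we
find the order $1/N$ mixing matrix at any length and determine its largest and smallest
eigenvalues exactly. Finally, we show that at fixed magnon momentum the undeformed
correction is of order $L^3/N^2$, with a coefficient that has no large-$L$ limit but
follows an explicit probability distribution.
\end{abstract}

\tableofcontents

\section{Introduction}

The dimensions of local operators in $\mathcal N=4$ super Yang-Mills (SYM) theory with
gauge group $SU(N)$ are the eigenvalues of the dilatation operator. For an operator made
of $L$ scalars whose planar dimension is non-degenerate they have the expansion
\begin{equation}
\Delta=L+g^2\Big(E^{(0)}+\frac{1}{N^2}E^{(2)}+\dots\Big)+\cO(g^4)\,,\qquad
g^2=\frac{g_{\rm YM}^2N}{16\pi^2}\,.
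\end{equation}
The planar term $E^{(0)}$ is the energy of an integrable spin chain \cite{MZ}. No
comparable method is available for the torus term $E^{(2)}$, although the one-loop
dilatation operator is known for all $N$ \cite{BKPSS,BKPS,BKS}. Work beyond the planar
limit includes the hexagon approach to higher-genus correlators \cite{Handles}, four-loop
results for twist-two operators \cite{KV}, studies of spectral chaos \cite{MPS,MPS2} and
factorisation theorems for the finite-$N$ characteristic polynomial \cite{PRS}.

The standard test case is the family of two-magnon operators. Their planar dimensions are
known at any length \cite{Beisert}: in terms of a mode number $0<n<K/2$,
\begin{equation}\label{eq:undefplanar}
E^{(0)}=16\sin^2\theta\,,\qquad \theta=\frac{\pi n}{K}\,,\qquad K=L-1\,.
\end{equation}
The torus term was found in \cite{BKPSS,CFHM} in the BMN limit \cite{BMN} of large $L$ at
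fixed $n$,
\begin{equation}\label{eq:BMNold}
E^{(2)}\simeq\mathcal E_nL^2\,,\qquad \mathcal E_n=\frac13+\frac{35}{8\pi^2n^2}\,.
\end{equation}
The closest work to ours is that of McLoughlin, Pereira and Spiering \cite{MPS}. They
computed the splitting and joining matrix elements between general Bethe states, including
in the $\beta$-deformed theory, and so expressed $E^{(2)}$ as a sum over the lengths and
Bethe roots of intermediate double-trace states. For two magnons they evaluated this sum
at large $L$, finding the $\cO(L)$ term for all $n$ and the $\cO(L^0)$ term for $n=0,1$.
For $n>1$ their expansion stops at $\cO(L)$, because the integral approximating the sum
over lengths develops poles. At the next order they observed numerically that, for $n=2$,
even and odd lengths behave differently. A further obstacle is that many single-trace
operators are degenerate with multi-trace ones, which leads to corrections of order $1/N$
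\cite{BKS,Kristjansen,MPS}.

In this work we solve the two-magnon problem at finite length. In
Sec.~\ref{sec:finite} we show that the planar resolvent can be applied to a split state
in closed form, which removes the sum over intermediate Bethe roots. This gives our main
result, \eqref{eq:main}--\eqref{eq:EC}, valid for any length and deformation. At $\beta=0$
an operator is non-degenerate precisely when $\gcd(n,K)=1$, and the result becomes
\begin{equation}\label{eq:closed}
E^{(2)}=E_{\rm el}-\frac{8\sin^3\theta}{K\cos\theta}\sum_{k=1}^{K-1}k(K-k)^2\cot k\theta\,,
\end{equation}
where the elementary part is
\begin{equation}\label{eq:Eel}
E_{\rm el}=\frac{(K^2-1)\cos^22\theta}{3\cos^2\theta}+\frac{3}{\sin^2\theta}
+\frac{\cos2\theta\,(12\cos^2\theta-1)}{8\sin^2\theta\cos^4\theta}\,.
\end{equation}
To our knowledge neither formula has appeared before.

In Sec.~\ref{sec:long} we return to the BMN limit. We find the $\cO(L^0)$ term for all
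$n\geq1$ in the deformed theory, and the full asymptotic series in the undeformed one. The
coefficients depend on $L$ modulo $n$, which accounts for the even-odd effect of
\cite{MPS}. In Sec.~\ref{sec:deg} we treat the case $\gcd(n,K)>1$ and find the exact
order $1/N$ width of the level, however many multi-trace operators take part. We then
consider long operators at fixed momentum, where the cotangent sum dominates. This sum
belongs to a family studied in number theory by Bettin and Conrey \cite{BC}, and it makes
$E^{(2)}$ an erratic function of the mode number.

\subsection{Dilatation Operator on Two-Magnon States}

We consider operators made of two fields $X$ and $J=L-2$ fields $Z$. We take $N\geq L$, so
that there are no trace relations, and write
\begin{equation}
q=e^{i\beta}\,,\qquad \gamma=\cos2\beta\,,\qquad \mu=q-q^{-1}\,,\qquad C=qXZ-q^{-1}ZX\,,
\end{equation}
with $\beta$ real and $\mu^2=-2(1-\gamma)$. Our only field-theory input is the one-loop
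dilatation operator $\mathfrak D_2$ as given in Sec.~3.1 of \cite{MPS}. It is a sum over
all pairs of one $X$ and one $Z$, and the pair displayed below contributes
\begin{align}
\mathfrak D_2\Tr(XUZV)&=\frac2N\big(q^{-1}\Tr U\,\Tr CV-q\Tr CU\,\Tr V\big)\nonumber\\
&\quad+\frac{2\mu}{N^2}\big(\Tr C\{U,V\}+\Tr C\,\Tr U\,\Tr V\big)
-\frac{4\mu}{N^3}\Tr C\,\Tr UV\,,\label{eq:D1}\\
\mathfrak D_2\Tr(XU)\Tr(ZV)&=\frac2N\big(q^{-1}\Tr CVU-q\Tr CUV\big)+\cO(N^{-2})\,.
\label{eq:D2}
\end{align}
Here $U$ and $V$ are words in the fields. In \eqref{eq:D1} an empty word has trace $N$,
while in \eqref{eq:D2} neither word can be empty.

We set $p_k=\Tr Z^k$ and $t_r=\Tr XZ^r$, with $p_1=t_0=0$. A trace containing both magnons
is encoded in a polynomial,
\begin{equation}
\sum_{a=0}^jf_a\Tr(XZ^aXZ^{j-a})\quad\longleftrightarrow\quad
f(x,y)=\sum_{a=0}^jf_a\,x^ay^{j-a}\,.
\end{equation}
By cyclicity only the symmetric part of $f$ matters, so we take $f_a=f_{j-a}$. Let $T_x$
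lower the power of $x$ by one, with $T_x1=0$, and define $T_y$ in the same way. Then
$\Tr(CZ^aXZ^c)$ corresponds to $(qx-q^{-1}y)x^ay^c$, and $\Tr CZ^k=\mu\,t_{k+1}$.

We expand $\tfrac14\mathfrak D_2=h_0+h_1/N+h_2/N^2+\dots$ and apply \eqref{eq:D1} to a
single trace of degree $J\geq2$. The two $X$'s contribute equally, and for each choice of
$Z$ one of $U,V$ equals $Z^k$. Symmetrising in $x$ and $y$ replaces $q^{\pm2}$ by $\gamma$,
and the terms proportional to $p_k$ are described by
\begin{equation}
S_k=(x-\gamma y)T_x^{k+1}+(y-\gamma x)T_y^{k+1}\,.
\end{equation}
Since $p_0=N$ we have $h_0f=S_0f$. The terms which separate the magnons are
$-\mu^2\big(\sum_{r=1}^{J-1}F_rt_rt_{J-r}-2F_1t_1t_{J-1}\big)$, where
$F_r=\sum_{a\geq r}f_a$. The second of these comes from the triple-trace term of
\eqref{eq:D1} with one word empty. Using $F_r+F_{J-r}=F+f_r$, with $F\equiv F_0$, we obtain
\begin{align}
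h_1f&=\sum_{k=2}^{J-1}p_k\,S_kf
+(1-\gamma)\sum_{r=1}^{J-1}\big[F+f_r-2\chi_r(F-f_0)\big]t_rt_{J-r}\,,\label{eq:h1}\\
h_2f&=-(1-\gamma)(x+y)\sum_{k=0}^{J-1}(x^k+y^k)\big(T_x^{k+1}+T_y^{k+1}\big)f
+\text{multi-trace terms}\,,\label{eq:h2}
\end{align}
where $\chi_r=\delta_{r,1}+\delta_{r,J-1}$ counts the factors of $t_1$.

From \eqref{eq:D2}, the single-trace part of $h_1$ acting on a double-trace operator is
\begin{align}
p_kf&\mapsto kM_kf\,,\qquad M_k=x^k+y^k-\gamma(x^{k-1}y+xy^{k-1})\,,\label{eq:joinA}\\
t_rt_s&\mapsto\frac12\big(xy^r+x^ry-\gamma x^{r+1}-\gamma y^{r+1}\big)\frac{x^s-y^s}{x-y}
+(r\leftrightarrow s)\,.\label{eq:joinB}
\end{align}
At $\beta=0$ these formulae are a rewriting of the two-impurity Hamiltonian of
\cite{BKPS,BKS}.

\subsection{Planar Spectrum}

The planar operator $h_0$ acts on each trace separately. Its eigenvalue is zero on $p_k$
and $t_1$, and $1-\gamma$ on $t_r$ with $r\geq2$. On polynomials of degree $j\geq1$ it is
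\begin{equation}
(h_0f)_a=(2-\delta_{a,0}-\delta_{a,j})f_a-\gamma(f_{a-1}+f_{a+1})\,,\qquad
f_{-1}=f_{j+1}=0\,,
\end{equation}
which is symmetric under the bilinear pairing $\pair{f}{\tilde f}=\sum_af_a\tilde f_a$.
Consider the standing wave $v_j$ with components $(v_j)_a=\cos(2a-j)\theta$. For any
complex $\theta$ it solves the eigenvalue equation except at the two end points,
\begin{equation}\label{eq:offshell}
(e-h_0)v_j=D_j\,(x^j+y^j)\,,\qquad e=2-2\gamma\cos2\theta\,,\qquad
D_j=\cos j\theta-\gamma\cos(j+2)\theta\,.
\end{equation}
The single-trace eigenstates are therefore the $v_J$ with $D_J=0$. This is the two-magnon
Bethe equation for momenta $\pm2\theta$, and $E^{(0)}=4e$. For any symmetric polynomial $P$
of degree $j$ we also have
\begin{equation}\label{eq:eval}
\pair{v_j}{P}=P(e^{i\theta},e^{-i\theta})\,,\qquad
\nu_j\equiv\pair{v_j}{v_j}=\frac{j+1}{2}+\frac{\sin2(j+1)\theta}{2\sin2\theta}\,.
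\end{equation}

We assume $\gamma\sin2\theta\neq0$ and write $D_j=\rho\sin(j\theta+\eta)$, where
\begin{equation}
\rho\sin\eta=1-\gamma\cos2\theta\,,\qquad\rho\cos\eta=\gamma\sin2\theta\,,\qquad
\rho^2=(1-\gamma e^{2i\theta})(1-\gamma e^{-2i\theta})\,.
\end{equation}
If one factor of $\rho^2$ vanished, $D_J=0$ would force the other to vanish too, and then
$\sin2\theta=0$. Hence $\rho\neq0$. In terms of $\varepsilon=\eta-\theta$, which obeys
$\rho\sin\varepsilon=(1-\gamma)\cos\theta$ and $\rho\cos\varepsilon=(1+\gamma)\sin\theta$,
the Bethe equation reads
\begin{equation}\label{eq:Bethe}
J\theta+\eta=K\theta+\varepsilon=\pi n\,,\qquad\tan\varepsilon=\tan^2\beta\,\cot\theta\,.
\end{equation}
It is convenient to define
\begin{equation}\label{eq:defs}
\kappa=\frac{1-\gamma^2}{\rho^2}\,,\qquad\tau=\frac{2\gamma\sin2\theta}{\rho^2}\,,\qquad
\lambda=\tau-\cot2\theta\,,\qquad\Lambda=K-\kappa\,.
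\end{equation}
With a prime denoting $\partial_\theta$ at fixed $\gamma$ and $j$, these definitions give
\begin{equation}\label{eq:ids}
\rho'/\rho=\tau\,,\qquad\eta'=1-\kappa\,,\qquad
\sin2\varepsilon=\kappa\sin2\theta\,,\qquad\cos2\varepsilon=\lambda\sin2\theta\,.
\end{equation}
In particular $\nu_J=\Lambda/2$ on shell. This does not vanish, since $v_J$ is a multiple
of a non-zero real vector.

\section{Non-Planar Dimensions at Finite Length}\label{sec:finite}

Let $L\geq4$, and let $f=v_J$ be a planar eigenstate whose energy differs from that of
every multi-trace operator with the same field content. The operator $h_1$ has no matrix
elements between single traces, so perturbation theory for a simple eigenvalue gives
\begin{equation}\label{eq:PT}
E^{(2)}=\frac8\Lambda\,\Big\langle f,\Big(h_1\frac{1}{e-h_0}h_1+h_2\Big)f\Big\rangle\,,
\end{equation}
where only the single-trace part of the right-hand entry is kept. As in \cite{MPS} there
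are three contributions. The intermediate state may have both magnons in one trace (A) or
one in each trace (B), and there is the diagonal term from $h_2$ (C).

\subsection{Matrix Elements}

\paragraph{Splitting.} Put $j=J-k\geq1$. The components of $S_kf$ are
\begin{equation}
(S_kf)_a=(1-\delta_{a,0})(f_{a+k}-\gamma f_{a-1})+(1-\delta_{a,j})(f_a-\gamma f_{a+k+1})\,.
\end{equation}
Continue $f_a=\cos(2a-J)\theta$ to all integers $a$. Without the Kronecker deltas the
right-hand side is $2D_k(v_j)_a$. The Bethe equation says $\gamma f_{-1}=f_0$, so the term
removed at $a=0$ is $f_k-f_0=2\sin k\theta\sin j\theta$. The same term is removed at $a=j$,
and thus
\begin{equation}\label{eq:split}
S_kv_J=2D_k\,v_j-2\sin k\theta\,\sin j\theta\,(x^j+y^j)\,.
\end{equation}
The amplitude for channel B is read off from \eqref{eq:h1}, with
$F=\sin K\theta/\sin\theta$.

\paragraph{Joining.} By \eqref{eq:eval} we need only evaluate \eqref{eq:joinA} and
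\eqref{eq:joinB} at $x=1/y=e^{i\theta}$. For $P$ of degree $j$ and $r+s=J$ this gives
\begin{equation}\label{eq:join}
\pair{v_J}{M_kP}=2D_{-k}\pair{v_j}{P}\,,\qquad
\pair{v_J}{h_1t_rt_s}=\frac{D_{r-1}\sin s\theta+D_{s-1}\sin r\theta}{\sin\theta}
\equiv Y_r\,.
\end{equation}

\paragraph{Diagonal Term.} The polynomial $T_y^{k+1}v_J$ has components
$\cos[(2a-j+1)\theta-(k+1)\theta]$, so its symmetric part is $\cos(k+1)\theta\;v_{j-1}$.
From \eqref{eq:h2} and \eqref{eq:eval} we then find
\begin{equation}\label{eq:diag}
\pair{v_J}{h_2v_J}=-8(1-\gamma)\cos\theta\sum_{k=0}^{J-1}
\cos k\theta\,\cos(k+1)\theta\;\nu_{J-1-k}\,.
\end{equation}

\subsection{Summing over Intermediate States}

In channel B the states $t_rt_{J-r}$ are already planar eigenstates, on which
$e-h_0=4\gamma\sin^2\theta+(1-\gamma)\chi_r$. In channel A one would normally expand
\eqref{eq:split} in the Bethe states of the shorter chain. We avoid this by noting that
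\eqref{eq:split} contains only the two vectors which appear in \eqref{eq:offshell}.

Let $R=(e-h_0)^{-1}$ on symmetric polynomials of degree $j$. It exists by non-degeneracy,
which also implies $D_j\neq0$. Since \eqref{eq:offshell} is an identity in $\theta$ we may
differentiate it, and applying $R$ before and after doing so gives
\begin{equation}\label{eq:resolvent}
R\,(x^j+y^j)=\frac{v_j}{D_j}\,,\qquad
R\,v_j=\frac1{e'}\Big(\frac{D_j'}{D_j}v_j-v_j'\Big)\,,\qquad e'=2\tau\rho^2\,.
\end{equation}
We now go on shell, where $j\theta+\eta=\pi n-k\theta$. With $m=\Lambda-k$,
\begin{equation}
\frac{D_j'}{D_j}=\tau-m\cot k\theta\,,\qquad
\frac{\sin k\theta\sin j\theta}{D_j}=\frac{D_k}{\rho^2}\,,\qquad
D_kD_{-k}=\rho^2(\sin^2\eta-\sin^2k\theta)\,.
\end{equation}
Combining these with \eqref{eq:split}, \eqref{eq:join} and $\pair{v_j}{v_j'}=\nu_j'/2$, we
get
\begin{equation}\label{eq:Ak}
\pair{v_J}{M_kRS_kv_J}=\frac{\sin^2k\theta-\sin^2\eta}{\tau}\,G_k\,,\qquad
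G_k=2\nu_j(\tau+m\cot k\theta)+\nu_j'\,.
\end{equation}
To simplify $G_k$ we use \eqref{eq:eval} and \eqref{eq:ids} to write
\begin{align}
2\nu_j&=m+\kappa-\kappa\cos2k\theta-\lambda\sin2k\theta\,,\nonumber\\
\nu_j'&=(m+\kappa)(\lambda\cos2k\theta-\kappa\sin2k\theta)
+\cot2\theta\,(\kappa\cos2k\theta+\lambda\sin2k\theta)\,.
\end{align}
The first line gives
$2\nu_j\cot k\theta=m\cot k\theta+\kappa\sin2k\theta-\lambda(1+\cos2k\theta)$. The
coefficient of $\cos2k\theta$ in $G_k$ is then $\kappa(\lambda+\cot2\theta-\tau)=0$, and
that of $\sin2k\theta$ is $-\kappa^2-\lambda^2=-1/\sin^22\theta$. What remains is
\begin{equation}\label{eq:G}
G_k=(\Lambda-k)^2\cot k\theta+(\Lambda-k)\cot2\theta+\kappa\tau
-\frac{\sin2k\theta}{\sin^22\theta}\,.
\end{equation}

\subsection{Anomalous Dimensions}

Inserting these expressions in \eqref{eq:PT}, we arrive at the exact torus correction
\begin{equation}\label{eq:main}
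E^{(2)}=E_A+E_B+E_C\,,
\end{equation}
where
\begin{align}
E_A&=\frac{8}{\tau\Lambda}\sum_{k=2}^{J-1}k\,(\sin^2k\theta-\sin^2\eta)\,G_k\,,
\label{eq:EA}\\
E_B&=\frac{8(1-\gamma)}{\Lambda}\sum_{r=1}^{J-1}
\frac{F+\cos(2r-J)\theta-2\chi_r(F-\cos J\theta)}{4\gamma\sin^2\theta+(1-\gamma)\chi_r}\,
Y_r\,,\label{eq:EB}\\
E_C&=-\frac{64(1-\gamma)\cos\theta}{\Lambda}\sum_{k=0}^{J-1}
\cos k\theta\,\cos(k+1)\theta\;\nu_{J-1-k}\,.\label{eq:EC}
\end{align}
Here $F=\sin K\theta/\sin\theta$, and the other ingredients are given in \eqref{eq:eval},
\eqref{eq:defs}, \eqref{eq:join} and \eqref{eq:G}. The only Bethe root which enters is that
of the external state. It may be complex, so the zero mode of \cite{MPS} is included. The
excluded case $\gamma\sin2\theta=0$ occurs only at isolated values of $\gamma$. If the level
is non-degenerate there, $E^{(2)}$ is continuous and is obtained as a limit.

All the sums are geometric series or their derivatives, with one exception. Using
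$\sin^2k\theta\cot k\theta=\frac12\sin2k\theta$ in \eqref{eq:EA} leaves the term
\begin{equation}\label{eq:Ecot}
E_{\cot}=-\frac{8\sin^2\eta}{\tau\Lambda}\sum_{k=2}^{J-1}k(\Lambda-k)^2\cot k\theta\,.
\end{equation}

\paragraph{Undeformed Theory.} At $\beta=0$ we have $E_B=E_C=\kappa=0$, together with
$\eta=\theta=\pi n/K$, $\tau=\cot\theta$ and $\Lambda=K$. Since
$D_j=2\sin\theta\sin(j+1)\theta$, the state is non-degenerate exactly when $\gcd(n,K)=1$.
The summand of \eqref{eq:EA} vanishes at $k=1$ and $k=K-1$, so we may sum over
$1\leq k\leq K-1$. Over this range $\sum k(K-k)=K(K^2-1)/6$, and for $\phi=\theta$ or
$\phi=2\theta$,
\begin{gather}
\sum k\sin2k\phi=-\frac K2\cot\phi\,,\qquad
\sum k(K-k)\cos2k\phi=-\frac{K}{2\sin^2\phi}\,,\nonumber\\
\sum k(K-k)^2\sin2k\phi=\frac{3K\cot\phi}{4\sin^2\phi}\,.
\end{gather}
Apart from the cotangent sum, the three non-zero terms of \eqref{eq:G} therefore
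contribute, in order,
\begin{equation}
\frac{3}{\sin^2\theta}\,,\qquad
\frac{(K^2-1)\cos^22\theta}{3\cos^2\theta}+\frac{\cos2\theta}{\sin^2\theta\cos^2\theta}\,,
\qquad\frac{\cos2\theta\,(4\cos^2\theta-1)}{8\sin^2\theta\cos^4\theta}\,.
\end{equation}
Their sum is \eqref{eq:Eel}, which establishes \eqref{eq:closed}.

As examples, for $L=4$ and $L=5$ the two parts of \eqref{eq:closed} cancel, giving $4-4$
and $6-6$. This is as it should be, since these operators have no unprotected partner to
mix with. For $L=6$ and $n=1,2$ we find $8(5\mp2\sqrt5)$, the known values
\cite{BKS,MPS}. For $L=7$ and $n=1$ we find $\frac{175}9-\frac{76}9=11$.

\section{Long Operators}\label{sec:long}

\subsection{BMN Limit of the Deformed Theory}

Following \cite{MPS} we set $\beta=\pi b/L$ and take $L\to\infty$ with $b$ and $n\geq1$
fixed. We write $\sigma=b^2/n^2$ and restrict to lengths for which
\begin{equation}\label{eq:nonres}
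\frac{l\,(K+\sigma)}{n}\notin\mathbb Z\qquad\text{for }l=1,\dots,n-1\,.
\end{equation}
This condition depends only on $L$ modulo $n$, and it holds for all $L$ when $\sigma$ is
irrational.

It is useful to introduce $\alpha=\varepsilon/\theta$ and the effective length
$\ell=\pi n/\theta$. From \eqref{eq:Bethe} and \eqref{eq:ids} we have $\ell=K+\alpha$,
$\alpha=\sigma\ell^2/L^2+\cO(L^{-2})$ and $\kappa=\alpha+\cO(L^{-2})$. Hence
\begin{equation}\label{eq:alpha}
\alpha=\sigma+\frac{2\sigma(\sigma-1)}{K}+\cO(L^{-2})\,,\qquad
\Lambda=\ell-2\alpha+\cO(L^{-2})\,.
\end{equation}
The poles of $\cot k\theta$ lie at $k=l\ell/n$. By \eqref{eq:nonres} they stay a finite
distance from the integers $2\leq k\leq J-1$, so the state is non-degenerate for large $L$.

\paragraph{Smooth Terms.} The summand of $E_A-E_{\cot}$ has no poles, and in
App.~\ref{app:smooth} we show that
\begin{equation}\label{eq:smooth}
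E_A-E_{\cot}=\mathcal E_n\frac{\ell^3}{\Lambda}-\frac38-2\sigma-\frac{37}{8}\sigma^2
-\frac{\pi^2n^2}{3}(1+\sigma)(3+\sigma)+\cO(L^{-1})\,.
\end{equation}
By \eqref{eq:alpha}, up to $\cO(L^{-1})$ we have
$\ell^3/\Lambda=K^2+4\alpha K+7\alpha^2=K^2+4\sigma K+15\sigma^2-8\sigma$.

The diagonal term $E_C$ is $\cO(L^{-1})$, as are the two end terms of $E_B$. In the
remaining terms we put $z=r/L$. Up to $\cO(L^{-1})$ we then have $F=-(-1)^n\sigma$,
$\cos(2r-J)\theta=(-1)^n\cos2\pi nz$ and $Y_r=-4(-1)^n\sin^2\pi nz$, so that
\begin{equation}\label{eq:EBlimit}
E_B=16\sigma\int_0^1dz\,(\sigma-\cos2\pi nz)\sin^2\pi nz+\cO(L^{-1})
=4\sigma(1+2\sigma)+\cO(L^{-1})\,.
\end{equation}

\paragraph{Cotangent Sum.} The prefactor in \eqref{eq:Ecot} is
$-8(1+\sigma)^2\pi^3n^3\ell^{-4}\big(1+\cO(L^{-1})\big)$. Since
$\sum_k|\cot k\theta|=\cO(L\log L)$, replacing $\Lambda$ by $\ell$ in the summand changes
$E_{\cot}$ by $\cO(L^{-1}\log L)$. We are left with $\ell^3\sum_k\mathcal G(k/\ell)$, where
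$\mathcal G(z)=z(1-z)^2\cot\pi nz$. This function is regular at $z=0,1$ and has poles at
$z=l/n$ with residues $l(n-l)^2/\pi n^4$. Such a sum is not approximated by its
principal-value integral alone, because each pole adds a term of the same order. Using
\eqref{eq:EMpoles} and \eqref{eq:PV} of App.~\ref{app:poles} we find
\begin{equation}
E_{\cot}=(1+\sigma)^2\big[\mathcal A_n(K+\sigma)-12\zeta(3)\big]+\cO(L^{-1}\log L)\,,
\end{equation}
where
\begin{equation}
\mathcal A_n(u)=\frac{8\pi^3}{n}\sum_{l=1}^{n-1}l(n-l)^2\cot\frac{\pi lu}{n}\,.
\end{equation}

Adding all the contributions, we obtain for every $n\geq1$
\begin{align}\label{eq:BMN}
E^{(2)}&=\Big(\frac13+\frac{35}{8\pi^2n^2}\Big)\big(K^2+4\sigma K+15\sigma^2-8\sigma\big)
-\frac38+2\sigma+\frac{27}{8}\sigma^2\nonumber\\
&\quad-\frac{\pi^2n^2}{3}(1+\sigma)(3+\sigma)
+(1+\sigma)^2\big[\mathcal A_n(K+\sigma)-12\zeta(3)\big]+\cO(L^{-1}\log L)\,.
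\end{align}
This can be compared with \cite{MPS} in three places. The terms of order $L^2$ and $L$
agree for all $n$, and so does \eqref{eq:EBlimit}. For $n=1$, where $\mathcal A_1=0$, the
constant term agrees as well, including its full dependence on $b$.

For $n>1$ the constant term is new, and it is periodic in $L$ with period $n$. For example,
$\mathcal A_2(K+\sigma)$ equals $4\pi^3\cot(\pi b^2/8)$ for odd $L$ and
$-4\pi^3\tan(\pi b^2/8)$ for even $L$. Even and odd lengths thus first differ at
subsubleading order, as was observed in \cite{MPS}.

\subsection{All Orders in the Undeformed Theory}

At $\beta=0$ the whole series can be found. In terms of the Bernoulli polynomial $B_3$ we
have $z(1-z)^2=B_3(z)+\frac12z(1-z)$. The second term drops out of the cotangent sum under
$k\to K-k$, so \eqref{eq:closed} becomes
\begin{equation}\label{eq:B3form}
E^{(2)}=E_{\rm el}-\frac{8K^2\sin^3\theta}{\cos\theta}
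\sum_{k=1}^{K-1}B_3\Big(\frac kK\Big)\cot\frac{\pi nk}{K}
=E_{\rm el}+\frac{24\sin^3\theta}{\cos\theta}\,c_2\Big(\frac nK\Big)\,.
\end{equation}
Here $c_s(n/K)=K^s\sum_{k=1}^{K-1}\zeta(-s,k/K)\cot(\pi nk/K)$, with $\zeta(s,z)$ the
Hurwitz zeta function, is the generalised Dedekind sum of \cite{BC}. Sums of this family
obey reciprocity relations exchanging $n$ and $K$ \cite{BC}. The expansion we need is of
that type, and we derive it directly from \eqref{eq:EMpoles}.

Take $\mathcal G(z)=B_3(z)\cot\pi nz$. It satisfies $\mathcal G(1-z)=\mathcal G(z)$ and
$\mathcal G(0)=1/2\pi n$, and its odd part about $z=0$ is
\begin{equation}
-\frac32z^2\cot\pi nz=-\frac32\sum_{j\geq1}\frac{(-4)^{j-1}B_{2j-2}}{(2j-2)!}
(\pi n)^{2j-3}z^{2j-1}\,,
\end{equation}
with $B_{2j}$ the Bernoulli numbers. This fixes all the end-point terms
\eqref{eq:endpoints}. For fixed $n$, and $K\to\infty$ coprime to $n$, we obtain the
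asymptotic series
\begin{equation}\label{eq:allorders}
E^{(2)}\sim E_{\rm el}+\frac{\sin^3\theta}{\theta^3\cos\theta}
\bigg[\mathcal A_n(K)-12\zeta(3)+4\pi n\theta
-12\sum_{j\geq1}\frac{(-4)^{j-1}B_{2j}B_{2j-2}}{j\,(2j-2)!}\,\theta^{2j}\bigg]\,.
\end{equation}
Its first terms are
\begin{equation}
E^{(2)}=\mathcal E_nK^2-\frac38-\pi^2n^2-12\zeta(3)+\mathcal A_n(K)
+\frac{4\pi^2n^2}{K}+\cO(K^{-2})\,.
\end{equation}
For $n=1$ and $L=100,250,400$ these terms give $E^{(2)}/L^2=0.758732$, $0.770021$ and
$0.772582$, which are the values quoted in \cite{MPS}.

\section{Degeneracies and Statistics}\label{sec:deg}

\subsection{Mixing at Order \texorpdfstring{$1/N$}{1/N}}

We now consider the undeformed states not covered by \eqref{eq:closed}. Let
$d=\gcd(n,K)>1$ and write $n=dn_0$, $K=dK_0$, so that $K_0\geq3$. The planar eigenspace
with energy \eqref{eq:undefplanar} is spanned by the states $v_j\prod_ip_{k_i}$ of total
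length $L$ in which $K_0$ divides $j+1$. As $h_0$ is diagonalisable, the order $1/N$ shifts
are the eigenvalues of $4h_1$ projected on this space. When such an eigenvalue is simple
the next correction is $\cO(N^{-2})$ (see Ch.~II, \S2.3 of \cite{Kato}).

The projected operator can create or remove a trace $p_k$ only if $k=lK_0$ for an integer
$l$. For these lengths $\sin k\theta=0$ and $2D_{\pm k}=(-1)^{ln_0}e$. By \eqref{eq:split}
and \eqref{eq:join}, the action within the eigenspace is
\begin{equation}
S_kv_{j+k}=(-1)^{ln_0}e\,v_j\,,\qquad
M_kv_j\to(-1)^{ln_0}e\,\frac{j+1}{j+k+1}\,v_{j+k}\,,
\end{equation}
where we used $\nu_j=(j+1)/2$. On products of traces these enter $h_1$ as $p_kS_k$ and
$kM_k\,\partial/\partial p_k$.

Define $y_l=(-1)^{ln_0}p_{lK_0}/\sqrt{K_0}$ and give it weight $l$. The block containing
the single-trace operator consists of the states
$\sum_{w=0}^{d-1}v_{(d-w)K_0-1}\Psi_w$, with $\Psi_w$ a polynomial of weight $w$ in the
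$y_l$. On this block $4h_1$ acts as $E^{(0)}\sqrt{K_0}\,W_d$, where
\begin{equation}\label{eq:W}
(W_d\Psi)_w=\sum_{l=1}^{w}y_l\Psi_{w-l}
+\sum_{l=1}^{d-w-1}\frac{d-w-l}{d-w}\;l\,\frac{\partial\Psi_{w+l}}{\partial y_l}\,.
\end{equation}
Up to its normalisation the mixing matrix thus depends only on $d$. Traces whose lengths
are not multiples of $K_0$ are spectators, and the blocks containing them are copies of
$W_{d'}$ with $d'<d$.

The size of $W_d$ is the total number of partitions of $0,1,\dots,d-1$, which grows quickly.
Nevertheless its extreme eigenvalues can be found exactly. Define $\Psi_w$ by
\begin{equation}
\sum_{w\geq0}\Psi_wz^w=\exp\Big(\sqrt2\sum_{l\geq1}\frac{y_lz^l}{l}\Big)\,.
\end{equation}
Differentiating with respect to $y_l$ and $z$ gives
$l\,\partial\Psi_{w+l}/\partial y_l=\sqrt2\,\Psi_w$ and
$\sum_ly_l\Psi_{w-l}=w\Psi_w/\sqrt2$. Therefore, for $0\leq w\leq d-1$,
\begin{equation}
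(W_d\Psi)_w=\Big(\frac{w}{\sqrt2}+\frac{d-w-1}{\sqrt2}\Big)\Psi_w
=\frac{d-1}{\sqrt2}\,\Psi_w\,.
\end{equation}
In the basis of monomials this eigenvector has strictly positive components. The matrix
$W_d$ has non-negative entries, and it is irreducible because every monomial is connected
to $1$ in both directions. By the Perron-Frobenius theorem $(d-1)/\sqrt2$ is its spectral
radius and is a simple eigenvalue. The substitution $y_l\to-y_l$ reverses the sign of
$W_d$, so $-(d-1)/\sqrt2$ is also a simple eigenvalue. The blocks with $d'<d$ have smaller
spectral radius. The highest and lowest levels emerging from the degenerate energy are
therefore
\begin{equation}\label{eq:extreme}
E_\pm=16\sin^2\frac{\pi n}{K}\,\bigg(1\pm\frac{d-1}{N}\sqrt{\frac{K}{2d}}\,\bigg)
+\cO(N^{-2})\,,
\end{equation}
and both have a non-zero single-trace component as $N\to\infty$. In particular, corrections
of order $1/N$ occur if and only if $\gcd(n,L-1)>1$. The first example is $L=7$, $n=2$,
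where $E_\pm=12\pm6\sqrt6/N+\cO(N^{-2})$.

\paragraph{Small Deformations.} It was pointed out in \cite{MPS} that the limits
$\beta\to0$ and $N\to\infty$ need not commute. For two magnons we can interpolate between
them by holding $N\beta^2$ fixed. From \eqref{eq:Bethe}, the deformation shifts the planar
energy of $v_j$ by $16\beta^2[\cos2\theta-2\cos^2\theta/(j+1)]+\cO(\beta^4)$, with $\theta$
the undeformed root. At order $1/N$ its only effect is to add these diagonal entries to
$E^{(0)}\sqrt{K_0}\,W_d/N$. For $d=2$ the resulting levels are
\begin{equation}
E_\pm=E^{(0)}+16\beta^2\cos2\theta-\frac{24\beta^2\cos^2\theta}{K_0}
\pm\sqrt{\frac{64\beta^4\cos^4\theta}{K_0^2}+\frac{K_0(E^{(0)})^2}{2N^2}}+\cO(N^{-2})\,,
\end{equation}
where $E^{(0)}=16\sin^2\theta$. Expanding the square root for $N\beta^2\gg1$ gives the
upper level a $1/N^2$ coefficient $(K_0E^{(0)})^2/(32\beta^2\cos^2\theta)$. This is
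precisely the singularity of the $k=K_0$ term of \eqref{eq:Ecot} as $\beta\to0$.

\subsection{Distribution at Fixed Momentum}

Finally we take $\beta=0$, $\gcd(n,K)=1$ and $K\to\infty$, keeping $\theta$ in a closed
interval $I\subset(0,\pi/2)$. Let $((z))=z-\lfloor z\rfloor-\frac12$ for $z\notin\mathbb Z$
and $((z))=0$ otherwise. We use the Fourier series of $B_3$ on $[0,1]$ and Eisenstein's
formula for integer $a$ \cite{RG},
\begin{equation}\label{eq:Fourier}
B_3(z)=\frac{3}{2\pi^3}\sum_{l\geq1}\frac{\sin2\pi lz}{l^3}\,,\qquad
\sum_{k=1}^{K-1}\sin\frac{2\pi ak}{K}\cot\frac{\pi k}{K}
=-2K\,\Big(\!\Big(\frac aK\Big)\!\Big)\,.
\end{equation}
Let $\bar n$ be the inverse of $n$ modulo $K$. Substituting $k\to\bar nk$ in
\eqref{eq:B3form} gives a third exact form of the correction,
\begin{equation}\label{eq:Phi}
E^{(2)}=E_{\rm el}+\frac{24K^3\sin^3\theta}{\pi^3\cos\theta}\,
\Phi\Big(\frac{\bar n}{K}\Big)\,,\qquad\Phi(z)=\sum_{l\geq1}\frac{((lz))}{l^3}\,.
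\end{equation}
On $I$ we have $E_{\rm el}=\cO(K^2)$, so the rescaled correction is
\begin{equation}
\xi\equiv\frac{\cos\theta}{K^3\sin^3\theta}\,E^{(2)}
=\frac{24}{\pi^3}\,\Phi\Big(\frac{\bar n}K\Big)+\cO(K^{-1})\,.
\end{equation}
It is controlled by $\bar n/K$, which varies erratically with the momentum.

Limit laws for cotangent sums of this kind are known in number theory
\cite{MR,Bettin,BD}, and in the present case the standard argument is short. The Weil bound
for Kloosterman sums (Cor.~11.12 of \cite{IK}) implies that, for fixed integers
$(a,c)\neq(0,0)$ and any $\delta>0$,
\begin{equation}
\sum_{\substack{n\bmod K\\ \gcd(n,K)=1}}e^{2\pi i(an+c\bar n)/K}=\cO(K^{1/2+\delta})\,.
\end{equation}
This is small compared with the number of terms, so by Weyl's criterion the points
$(n/K,\bar n/K)$ become equidistributed in the unit square. The series for $\Phi$ converges
uniformly, so $\Phi$ is bounded and is continuous at every irrational point. Choose $n$
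uniformly among the non-degenerate modes with $\theta\in I$. It follows that $\xi$
converges in distribution to $24\Phi(z)/\pi^3$, with $z$ uniform on $[0,1]$, whatever the
interval $I$.

This distribution is symmetric, because $\Phi$ is odd. Its variance follows from Franel's
integral $\int_0^1((lz))((l'z))\,dz=\gcd(l,l')^2/(12ll')$ \cite{RG}:
\begin{equation}
\lim_{K\to\infty}\langle\xi^2\rangle
=\frac{48}{\pi^6}\sum_{l,l'\geq1}\frac{\gcd(l,l')^2}{(ll')^4}
=\frac{48}{\pi^6}\,\frac{\zeta(6)\zeta(4)^2}{\zeta(8)}=\frac{8}{135}\,.
\end{equation}
At fixed momentum the torus correction is thus typically of order $L^3/N^2$, one power of
$L$ larger than in the BMN regime. It takes both signs in every momentum interval, however
small, and $E^{(2)}/L^3$ has no large-$L$ limit at any $\theta\in(0,\pi/2)$.

\section{Conclusions}

We have found the one-loop torus correction to non-degenerate two-magnon operators for any
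length and any real deformation parameter. The previously known BMN results for $n\geq1$
are the first terms in its expansion. The poles which obstructed that expansion in
\cite{MPS} produce finite terms depending on $L$ modulo $n$, and the cotangent sum
responsible for them dominates at fixed momentum. For the degenerate operators of the
undeformed theory we reduced the leading mixing problem to the matrices $W_d$ and found
their extreme eigenvalues. We do not have a closed form for the other eigenvalues.

Our results concern coefficients of the $1/N$ expansion at fixed $L$, with any large-$L$
limit taken afterwards. We have not shown that this expansion is uniform in $L$. At fixed
$L^2/N$ there is additional mixing with triple-trace operators for $n>1$
\cite{CFHM,BKPS,Kristjansen}, which we have not addressed.

It would be natural to extend the calculation to two loops, where the non-planar dilatation
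operator is known \cite{BKS}, and to more magnons, for which the overlaps of \cite{MPS}
remain the general tool. The step which must be generalised is \eqref{eq:resolvent}. It
relies on an off-shell Bethe state failing to be an eigenstate by a single fixed vector,
and this is special to two magnons.

\appendix

\section{Euler-Maclaurin Summation with Poles}\label{app:poles}

Let $\mathcal G$ be analytic near $[0,1]$ except for simple poles at points $z_l\in(0,1)$
with residues $R_l$. Suppose that $\ell\to\infty$ while each $\ell z_l$ stays a finite
distance from the integers. Then
\begin{equation}\label{eq:EMpoles}
\sum_{0<k<\ell}\mathcal G\Big(\frac k\ell\Big)
=\ell\;{\rm P}\!\!\int_0^1\mathcal G(z)\,dz-\pi\ell\sum_lR_l\cot(\pi\ell z_l)+\cO(1)\,.
\end{equation}
For integer $\ell$ the $\cO(1)$ term has the usual asymptotic expansion
\begin{equation}\label{eq:endpoints}
-\frac{\mathcal G(0)+\mathcal G(1)}{2}+\sum_{j\geq1}\frac{B_{2j}}{(2j)!}\,
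\frac{\mathcal G^{(2j-1)}(1)-\mathcal G^{(2j-1)}(0)}{\ell^{2j-1}}\,.
\end{equation}
For a function without poles this is the Euler-Maclaurin formula, so by linearity it is
enough to treat $\mathcal G=1/(z-z_l)$. With $u=\ell z_l$, the recursion and reflection
formulae for the digamma function give
\begin{equation}
\sum_{0<k<\ell}\frac{1}{k-u}=\psi(\lceil\ell\rceil-u)-\psi(u)-\pi\cot\pi u\,.
\end{equation}
Both arguments of $\psi$ are large and positive. Inserting
$\psi(u)\sim\log u-\frac1{2u}-\sum_{j\geq1}B_{2j}/(2ju^{2j})$ reproduces the
principal-value integral and, for integer $\ell$, the series \eqref{eq:endpoints}.

We also need
\begin{equation}\label{eq:PV}
{\rm P}\!\!\int_0^1z(1-z)^2\cot\pi nz\,dz={\rm P}\!\!\int_0^1B_3(z)\cot\pi nz\,dz
=\frac{3\zeta(3)}{2\pi^3n^3}\,.
\end{equation}
The first equality follows from $z\to1-z$. For the second we divide the range into $n$
equal parts and use $\sum_{l=0}^{n-1}B_3\big(\frac{z+l}{n}\big)=n^{-2}B_3(z)$, which gives
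$n^{-3}\int_0^1B_3(z)\cot\pi z\,dz$. The result then follows from \eqref{eq:Fourier} and
$\int_0^1\sin2\pi lz\,\cot\pi z\,dz=1$.

\section{Smooth Terms in the BMN Limit}\label{app:smooth}

Put $\omega=2\theta$, so that $\omega\ell=2\pi n$. Then
$E_A-E_{\cot}=\frac{8}{\tau\Lambda}\sum_{k=2}^{J-1}\Omega(k)$, where
\begin{equation}
\Omega(k)=\frac k2\bigg\{(\Lambda-k)^2\sin\omega k+(\cos2\eta-\cos\omega k)
\Big[(\Lambda-k)\cot\omega+\kappa\tau-\frac{\sin\omega k}{\sin^2\omega}\Big]\bigg\}\,.
\end{equation}
This is $\ell^3$ times a function of $k/\ell$ with bounded derivatives, so
$\partial_k^3\Omega=\cO(1)$. Within a bounded distance of $k=0$ or $k=\ell$, both $\Omega$
and $\partial_k\Omega$ are $\cO(L)$. By the Euler-Maclaurin formula the sum therefore
differs from $\int_0^\ell\Omega\,dk$ by $\cO(L)$. As $8/(\tau\Lambda)=\cO(L^{-2})$, this
affects the energy only at $\cO(L^{-1})$.

The integral runs over whole periods, and with $\ell-\Lambda=\alpha+\kappa$ it is
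\begin{align}
\frac\omega\ell\int_0^\ell\Omega\,dk&=\frac{3}{\omega^2}-\frac{(\alpha+\kappa)^2}{2}
+\omega\cot\omega\bigg[\Big(\frac{\ell^2}{12}-\frac{(\alpha+\kappa)\ell}{4}\Big)\cos2\eta
+\frac1{\omega^2}\bigg]\nonumber\\
&\quad+\frac{\omega\kappa\tau\ell}{4}\cos2\eta+\frac{4\cos2\eta-1}{8\sin^2\omega}\,.
\end{align}
We now use $2\eta=(1+\alpha)\omega$, $\kappa=\alpha+\cO(\omega^2)$ and, from
\eqref{eq:ids},
\begin{equation}
\tau=\frac{\cos\alpha\omega+\cos\omega}{\sin\omega}
=\frac2\omega\Big(1-\frac{1+3\alpha^2}{12}\,\omega^2+\cO(\omega^4)\Big)\,.
\end{equation}
The terms linear in $\ell$ cancel, leaving
\begin{equation}
\frac{4\omega}{\ell}\int_0^\ell\Omega\,dk=\mathcal E_n\ell^2-8\alpha^2-\frac56-(1+\alpha)^2
-\pi^2n^2\Big(\frac49+\frac23(1+\alpha)^2\Big)+\cO(L^{-1})\,.
\end{equation}
It remains to multiply by
$\frac{2\ell}{\omega\tau\Lambda}
=\frac\ell\Lambda\big(1+\frac{1+3\alpha^2}{12}\omega^2+\cO(\omega^4)\big)$.
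This turns $\mathcal E_n\ell^2$ into $\mathcal E_n\ell^3/\Lambda$ and adds
$(1+3\alpha^2)\big(\frac{\pi^2n^2}{9}+\frac{35}{24}\big)$. Setting
$\alpha=\sigma+\cO(L^{-1})$ in the bounded terms gives \eqref{eq:smooth}.

\begin{thebibliography}{99}

\bibitem{MZ} J.~A.~Minahan and K.~Zarembo, \emph{The Bethe-ansatz for $\mathcal N=4$ super
Yang-Mills}, JHEP 03 (2003) 013, hep-th/0212208.

\bibitem{BKPSS} N.~Beisert, C.~Kristjansen, J.~Plefka, G.~W.~Semenoff and M.~Staudacher,
\emph{BMN correlators and operator mixing in $\mathcal N=4$ super Yang-Mills theory},
Nucl.\ Phys.\ B650 (2003) 125, hep-th/0208178.

\bibitem{BKPS} N.~Beisert, C.~Kristjansen, J.~Plefka and M.~Staudacher, \emph{BMN gauge
theory as a quantum mechanical system}, Phys.\ Lett.\ B558 (2003) 229, hep-th/0212269.

\bibitem{BKS} N.~Beisert, C.~Kristjansen and M.~Staudacher, \emph{The dilatation operator of
conformal $\mathcal N=4$ super Yang-Mills theory}, Nucl.\ Phys.\ B664 (2003) 131,
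hep-th/0303060.

\bibitem{Handles} T.~Bargheer, J.~Caetano, T.~Fleury, S.~Komatsu and P.~Vieira,
\emph{Handling handles: nonplanar integrability in $\mathcal N=4$ supersymmetric Yang-Mills
theory}, arXiv:1711.05326.

\bibitem{KV} B.~A.~Kniehl and V.~N.~Velizhanin, \emph{Non-planar universal anomalous
dimension of twist-two operators with general Lorentz spin at four loops in $\mathcal N=4$
SYM theory}, arXiv:2103.16420.

\bibitem{MPS} T.~McLoughlin, R.~Pereira and A.~Spiering, \emph{One-loop non-planar anomalous
dimensions in super Yang-Mills theory}, arXiv:2005.14254.

\bibitem{MPS2} T.~McLoughlin, R.~Pereira and A.~Spiering, \emph{Chaotic spin chains in
AdS/CFT}, arXiv:2202.12075.

\bibitem{PRS} A.~Padellaro, S.~Ramgoolam and R.~Suzuki, \emph{Polynomial and eigenspace
factorisations for the one-loop dilatation operator at finite $N$}, arXiv:2610.10745.

\bibitem{Beisert} N.~Beisert, \emph{BMN operators and superconformal symmetry},
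Nucl.\ Phys.\ B659 (2003) 79, hep-th/0211032.

\bibitem{CFHM} N.~R.~Constable, D.~Z.~Freedman, M.~Headrick and S.~Minwalla, \emph{Operator
mixing and the BMN correspondence}, JHEP 10 (2002) 068, hep-th/0209002.

\bibitem{BMN} D.~Berenstein, J.~Maldacena and H.~Nastase, \emph{Strings in flat space and
pp waves from $\mathcal N=4$ super Yang Mills}, JHEP 04 (2002) 013, hep-th/0202021.

\bibitem{Kristjansen} C.~Kristjansen, \emph{Quantum mechanics, random matrices and BMN gauge
theory}, hep-th/0307204.

\bibitem{BC} S.~Bettin and J.~B.~Conrey, \emph{Period functions and cotangent sums},
Algebra Number Theory 7 (2013) 215, arXiv:1111.0931.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer (1966).

\bibitem{RG} H.~Rademacher and E.~Grosswald, \emph{Dedekind Sums}, Carus Mathematical
Monographs 16 (1972).

\bibitem{MR} H.~Maier and M.~Th.~Rassias, \emph{Generalizations of a cotangent sum
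associated to the Estermann zeta function}, arXiv:1410.2145.

\bibitem{Bettin} S.~Bettin, \emph{On the distribution of a cotangent sum}, arXiv:1411.2293.

\bibitem{BD} S.~Bettin and S.~Drappeau, \emph{On quantum modular forms of non-zero weights},
arXiv:2210.07854.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, AMS Colloquium
Publications 53 (2004).

\end{thebibliography}

\end{document}
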